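\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A Contraction Proof of the $W^n_2$-Theory for Backward
Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Du and Meng on the Sobolev
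solvability of super-parabolic backward stochastic partial differential
equations (BSPDEs) in $\bR^d$. After a dilation in space, the equation is a
perturbation of norm less than one of the backward heat equation, even
though its leading coefficients need not be close to constants. One
application of the contraction principle then yields existence, uniqueness
and the estimate. The same argument covers weak solutions, strong solutions
and higher regularity.
\end{abstract}

\section{Introduction}

We study the terminal value problem on $[0,T]\times\bR^d$ for the linear
BSPDE in divergence form
\begin{equation}\label{eq:div}
\left\{\begin{aligned}
dp={}&-\big[D_i(a^{ij}D_jp+\sigma^{ik}q^k)+b^iD_ip-cp+\nu^kq^k+F\big]dt
+q^kdW^k_t,\\
p(T)={}&\phi,
\end{aligned}\right.
\end{equation}
and for its non-divergence counterpart
\begin{equation}\label{eq:nondiv}
\left\{\begin{aligned}
dp={}&-\big[a^{ij}D_{ij}p+\sigma^{ik}D_iq^k+b^iD_ip-cp+\nu^kq^k+F\big]dt
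+q^kdW^k_t,\\
p(T)={}&\phi.
\end{aligned}\right.
\end{equation}
Here $W$ is a Wiener process in $\bR^{d_1}$, the coefficients and the data
are random, and the unknown is the adapted pair $(p,q)$. Such equations
occur as adjoint equations in control under partial observation
\cite{Bens83}, in the stochastic Feynman--Kac formula \cite{MaYo97}, and in
connection with stochastic Hamilton--Jacobi--Bellman equations
\cite{Peng92}.

The $L^2$-theory goes back to Hu--Peng \cite{HuPe91} and Zhou
\cite{Zhou92}; see also Dokuchaev \cite{Doku06} for second order estimates.
Du--Meng \cite{DuMe} showed that \eqref{eq:nondiv} is uniquely solvable with
$p\in H^2$ and $q\in H^1$ as soon as $a$ and $\sigma$ are uniformly
continuous in $x$. Their proof solves an abstract evolution equation by
Galerkin's method and the variational It\^o formula, and applies this to
leading coefficients that do not depend on $x$. It continues with a
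perturbation lemma, an a priori estimate obtained by localization, and the
method of continuity. The theory was extended to $C^2$ domains by Du--Tang
\cite{DuTa12}, and to $L^p$ by Du--Qiu--Tang \cite{DQT12}, who also treat
$x$-independent leading coefficients first. The recent Schauder theory of
Li--Tang--Ye \cite{LTY26} starts from the Sobolev results of \cite{DQT12}.

In this paper we prove the three main theorems of \cite{DuMe} by a direct
argument with three ingredients. First, the backward heat equation is
solvable explicitly, and its energy estimate has constant one. Second, after
a dilation in $x$, super-parabolicity makes the operator norm of the block
matrix $(a-I,\sigma)$ less than one. Third, since
$\|\dv G\|_{L^2}\le\|DG\|_{L^2}$, this operator norm also controls the
non-divergence expression $(a-I)^{ij}D_{ij}p+\sigma^{ik}D_iq^k$, up to an
arbitrarily small loss and terms of lower order. Thus the whole equation is
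a fixed point problem for a single contraction. We need no Galerkin scheme,
variational It\^o formula, localization or continuation in a parameter, and
the strong solution is constructed without the weak one.

Several of these ideas have classical sources. Writing an elliptic matrix as
the identity plus a strict contraction is the device of Meyers \cite{Meye63}
for divergence form equations; see also B\"ohnlein--Egert \cite{BoEg23}.
Solving non-divergence equations by comparison with the Laplacian goes back
to Cordes \cite{Cord56} and Campanato \cite{Camp94}, and is used for
parabolic equations in \cite{Doku08}. That method allows measurable
coefficients but restricts the eigenvalues of $a$, which we do not do.
Solving a linear backward equation by a semigroup and martingale
representation is as in \cite{HuPe91}, and exponential weights in time are
standard for backward SDEs \cite{KPQ97}. Our contribution is to treat $a$
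and $\sigma$ as one contraction (Lemma \ref{lem:matrix}) and to carry its
norm over to the non-divergence form (Lemma \ref{lem:key}). To our
knowledge, this route has not been taken for BSPDEs.

Section 2 states the results. Section 3 deals with the backward heat
equation and its perturbations, and ends with the proof of Theorem
\ref{thm:weak}. Section 4 contains the proofs of Theorems \ref{thm:strong}
and \ref{thm:high}.

\section{Main results}

Let $\{\sF_t\}$ be the augmented natural filtration of $W$ on a complete
probability space $(\Omega,\sF,P)$, and let $\sP$ be the predictable
$\sigma$-algebra on $\Omega\times(0,T)$. Repeated indices are summed. For
vectors and matrices, $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm,
while $|\cdot|_{\op}$ is the operator norm.

For an integer $n$, put $H^n=W^n_2(\bR^d)$ and
$\bH^n=L^2(\Omega\times(0,T),\sP,H^n)$. We use the same symbols for
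vector-valued functions. For $\lambda\ge1$, these spaces carry the
equivalent norms
\[
\|u\|_{n,\lambda}^2=\int_{\bR^d}(\lambda+|\xi|^2)^n|\hat u(\xi)|^2d\xi,
\qquad
\tn{u}_{n,\lambda}^2=E\int_0^T\|u(t)\|_{n,\lambda}^2dt,
\]
where $\hat u$ is the unitary Fourier transform. We omit $\lambda$ when
$\lambda=1$ or $n=0$. By Plancherel's theorem,
\begin{equation}\label{eq:norm}
\|u\|_{n+1,\lambda}^2=\lambda\|u\|_{n,\lambda}^2+\|Du\|_{n,\lambda}^2,
\end{equation}
and, for a vector field $G$, the inequality
$|\xi\cdot\hat G|\le|\xi||\hat G|$ gives
\begin{equation}\label{eq:dv}
\|\dv G\|_{-1,\lambda}\le\|G\|_0,\qquad \|\dv G\|_0\le\|DG\|_0.
\end{equation}

We say that $dp=-g\,dt+q^kdW_t^k$, $p(T)=\phi$, \emph{holds in $H^n$} if
\[
p(t)=\phi+\int_t^Tg(s)\,ds-\int_t^Tq^k(s)\,dW^k_s\quad\text{in }H^n
\]
for almost all $(\omega,t)$. The right-hand side is then an adapted
continuous $H^n$-valued version of $p$, with which $p$ is identified.

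\begin{defn}\label{def:sol}
A pair $(p,q)$ with values in $\bR\times\bR^{d_1}$ is

(i) a weak solution of \eqref{eq:div} if $(p,q)\in\bH^1\times\bH^0$ and
\eqref{eq:div} holds in $H^{-1}$;

(ii) a strong solution of \eqref{eq:nondiv} if $(p,q)\in\bH^2\times\bH^1$
and \eqref{eq:nondiv} holds in $L^2$.
\end{defn}

These notions agree with those of \cite{DuMe}, by the separability of $H^1$
in case (i) and by the stochastic Fubini theorem in case (ii). Let $K>1$ and
$0<\kappa<1$ be given.

\begin{ass}\label{ass:1}
The functions $a,b,c,\sigma,\nu,F$ are
$\sP\times\mathcal B(\bR^d)$-measurable, and $\phi$ is
$\sF_T\times\mathcal B(\bR^d)$-measurable. The matrix $a$ is symmetric,
$\sigma$ is a $d\times d_1$ matrix, and $|b|,|c|,|\nu|\le K$.
\end{ass}

\begin{ass}[super-parabolicity]\label{ass:2}
For all $(\omega,t,x)$,
\[
\kappa I+\sigma\sigma^*\le 2a\le KI.
\]
\end{ass}

\begin{thm}\label{thm:weak}
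Under Assumptions \ref{ass:1} and \ref{ass:2}, let $F\in\bH^{-1}$ and
$\phi\in L^2(\Omega,\sF_T,L^2)$. Then \eqref{eq:div} has exactly one weak
solution. It satisfies $p\in C([0,T],L^2)$ a.s.\ and
\[
\tn{p}_1^2+\tn{q}_0^2+E\sup_{t\le T}\|p(t)\|_0^2
\le C(K,\kappa,T)\big(\tn{F}_{-1}^2+E\|\phi\|_0^2\big).
\]
\end{thm}

The central result concerns \eqref{eq:nondiv} and requires one more
hypothesis.

\begin{ass}\label{ass:3}
There is a continuous increasing function $\gamma$ on $[0,\infty)$ with
$\gamma(0)=0$ such that, for all $\omega,t,x,y$,
\[
|a(t,x)-a(t,y)|\le\gamma(|x-y|),\qquad
|\sigma(t,x)-\sigma(t,y)|\le\gamma(|x-y|).
\]
\end{ass}

\begin{thm}\label{thm:strong}
Under Assumptions \ref{ass:1}, \ref{ass:2} and \ref{ass:3}, let
$F\in\bH^0$ and $\phi\in L^2(\Omega,\sF_T,H^1)$. Then \eqref{eq:nondiv} has
exactly one strong solution. It satisfies $p\in C([0,T],H^1)$ a.s.\ and
\[
\tn{p}_2^2+\tn{q}_1^2+E\sup_{t\le T}\|p(t)\|_1^2
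\le C(K,\kappa,T,\gamma)\big(\tn{F}_0^2+E\|\phi\|_1^2\big).
\]
\end{thm}

\begin{thm}\label{thm:high}
Let $n\ge1$. Under Assumptions \ref{ass:1} and \ref{ass:2}, suppose that the
derivatives in $x$ of $a,b,c,\sigma,\nu$ up to order $n$ are essentially
bounded by $K$. Let $F\in\bH^n$ and $\phi\in L^2(\Omega,\sF_T,H^{n+1})$.
Then \eqref{eq:nondiv} has exactly one strong solution. It satisfies
$(p,q)\in\bH^{n+2}\times\bH^{n+1}$, $p\in C([0,T],H^{n+1})$ a.s., and
\begin{equation}\label{eq:est}
\tn{p}_{n+2}^2+\tn{q}_{n+1}^2+E\sup_{t\le T}\|p(t)\|_{n+1}^2
\le C\big(\tn{F}_n^2+E\|\phi\|_{n+1}^2\big),
\end{equation}
where $C=C(K,\kappa,T)$.
\end{thm}

\begin{rmk}
These are Theorems 2.1--2.3 of the arXiv version of \cite{DuMe}. In the last
two, that version asserts
$p\in C([0,T],H^n)\cap L^\infty([0,T],H^{n+1})$, with $n=0$ for Theorem
\ref{thm:strong}. Continuity in $H^{n+1}$ comes at no extra cost here. As in
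\cite{DuMe}, the integers $d$ and $n$ are regarded as fixed and are not
listed among the arguments of constants. No constant depends on $d_1$.
\end{rmk}

\section{The backward heat equation and its perturbations}

Besides the inequalities of Doob and Burkholder--Davis--Gundy (BDG), we use
two textbook facts about a separable Hilbert space $X$. First, every
$Y\in L^2(\Omega,\sF_T,X)$ equals $EY+\int_0^Tz^kdW^k_t$ for a unique
square integrable predictable $X^{d_1}$-valued process $z$; this is the
scalar martingale representation theorem applied to each coordinate. Second,
if $dp=g\,dt+q^kdW_t^k$ with $g$ and $q^k$ square integrable and
$X$-valued, then It\^o's formula \cite[Ch.~4]{DPZ92} reads
\[
d\|p\|_X^2=\Big[2(p,g)_X+\sum_k\|q^k\|_X^2\Big]dt+2(p,q^k)_X\,dW^k_t .
\]

It is convenient to collect the unknowns in one vector,
\[
J(p,q)=(p,Dp,q),\quad\text{with values in }\bR^{1+d+d_1}.
\]
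By \eqref{eq:norm}, $\tn{J(p,q)}_{n+1}^2=\tn{p}_{n+2}^2+\tn{q}_{n+1}^2$.
Hence $\bH^{n+2}\times\bH^{n+1}$ is complete in the norm
$\tn{J(p,q)}_{n+1,\lambda}$ for every $\lambda\ge1$.

\begin{lem}\label{lem:heat}
Let $n$ be an integer, $\lambda\ge1$, $f\in\bH^n$ and
$\phi\in L^2(\Omega,\sF_T,H^{n+1})$. There is a unique
$(p,q)\in\bH^{n+2}\times\bH^{n+1}$ such that
\begin{equation}\label{eq:heat}
dp=-(\Delta p-\lambda p+f)\,dt+q^kdW^k_t,\qquad p(T)=\phi,
\end{equation}
holds in $H^n$. Moreover, $p\in C([0,T],H^{n+1})$ a.s., and with
$Q=E\|\phi\|_{n+1,\lambda}^2+\tn{f}_{n,\lambda}^2$ and an absolute constant
$C_0$,
\begin{equation}\label{eq:heatest}
\tn{J(p,q)}_{n+1,\lambda}^2\le Q,\qquad
E\sup_{t\le T}\|p(t)\|_{n+1,\lambda}^2\le C_0Q.
\end{equation}
\end{lem}

\begin{proof}
Put $\Lambda=\lambda-\Delta$. Applying $\Lambda^{(n+1)/2}$ to the equation,
we may assume $n=-1$. Let $P_R$ be the Fourier projection to
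$\{|\xi|\le R\}$, and let $X_R=P_RL^2$. On $X_R$ the operator $\Lambda$ is
bounded, so $e^{t\Lambda}$ is defined for all real $t$.

\emph{Step 1.} Suppose that $f$ and $\phi$ take values in $X_R$. By the
product rule, an $X_R$-valued pair solves \eqref{eq:heat} if and only if
$M_t=e^{-t\Lambda}p(t)+\int_0^te^{-s\Lambda}f\,ds$ satisfies
\[
dM_t=e^{-t\Lambda}q^kdW^k_t,\qquad
M_T=e^{-T\Lambda}\phi+\int_0^Te^{-s\Lambda}f\,ds.
\]
Martingale representation gives exactly one such pair, and
$E\sup_t\|p(t)\|_0^2<\infty$ by Doob's inequality. Apply It\^o's formula in
$X_R$, and use $(p,\Lambda p)=\|p\|_{1,\lambda}^2$ and
$2(p,f)\le\|p\|_{1,\lambda}^2+\|f\|_{-1,\lambda}^2$. This gives
\[
\|p(t)\|_0^2+\int_t^T\!\big(\|p\|_{1,\lambda}^2+\|q\|_0^2\big)ds
\le\|\phi\|_0^2+\int_t^T\!\|f\|_{-1,\lambda}^2ds
-2\int_t^T\!(p,q^k)\,dW^k_s .
\]
By the BDG inequality,
\[
E\sup_{t\le T}\Big|2\int_t^T(p,q^k)\,dW^k_s\Big|
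\le\frac12E\sup_{t\le T}\|p(t)\|_0^2+C\tn{q}_0^2<\infty .
\]
In particular, the stochastic integral has mean zero. Since
$\|J(p,q)\|_0^2\le\|p\|_{1,\lambda}^2+\|q\|_0^2$, taking expectations at
$t=0$ proves the first bound in \eqref{eq:heatest}. Taking the supremum over
$t$ before the expectation then proves the second.

\emph{Step 2.} For general data, let $(p_R,q_R)$ be the solution with data
$(P_Rf,P_R\phi)$. By \eqref{eq:heatest} for differences, as $R\to\infty$
these pairs converge in $\bH^1\times\bH^0$, and $p_R$ converges in
$L^2(\Omega,C([0,T],L^2))$. The limit satisfies \eqref{eq:heat} and
\eqref{eq:heatest}. Finally, if $(p,q)$ is a solution with zero data, then
so is $(P_Rp,P_Rq)$, which vanishes for every $R$ by Step 1.
\end{proof}

Because the first constant in \eqref{eq:heatest} is one, every perturbation
of norm less than one is admissible.

\begin{prop}\label{prop:contr}
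Let $n$ be an integer, $\lambda\ge1$ and $\rho<1$. Let $\cR(\omega,t)$ be
linear operators that take predictable processes to predictable processes
and satisfy, for almost all $(\omega,t)$,
\begin{equation}\label{eq:small}
\|\cR U\|_{n,\lambda}\le\rho\|U\|_{n+1,\lambda}
\quad\text{for all }U\in H^{n+1}(\bR^d;\bR^{1+d+d_1}).
\end{equation}
Then for $F\in\bH^n$ and $\phi\in L^2(\Omega,\sF_T,H^{n+1})$ there is a
unique $(p,q)\in\bH^{n+2}\times\bH^{n+1}$ such that
\begin{equation}\label{eq:pert}
dp=-\big[\Delta p+\cR J(p,q)+F\big]dt+q^kdW^k_t,\qquad p(T)=\phi,
\end{equation}
holds in $H^n$. Moreover, $p\in C([0,T],H^{n+1})$ a.s., and \eqref{eq:est}
holds with $C=C(\lambda,\rho,T)$.
\end{prop}

\begin{proof}
Multiply $p,q,F$ by $e^{\lambda t}$ and $\phi$ by $e^{\lambda T}$, keeping
the same names. Then \eqref{eq:pert} becomes \eqref{eq:heat} with
$f=\cR J(p,q)+F$. So its solutions are the fixed points of the map sending
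$(u,v)\in\bH^{n+2}\times\bH^{n+1}$ to the solution of \eqref{eq:heat} with
$f=\cR J(u,v)+F$. By \eqref{eq:heatest} and \eqref{eq:small}, this map is a
$\rho$-contraction in the norm $\tn{J(u,v)}_{n+1,\lambda}$. It therefore has
exactly one fixed point. At the fixed point, the quantity $Q$ of Lemma
\ref{lem:heat} satisfies
\[
Q^{1/2}\le\big(E\|\phi\|_{n+1,\lambda}^2\big)^{1/2}+\tn{F}_{n,\lambda}
+\rho\,Q^{1/2}.
\]
This bounds $Q$ by the data, and Lemma \ref{lem:heat} gives the remaining
assertions.
\end{proof}

We now bring \eqref{eq:div} and \eqref{eq:nondiv} to the form
\eqref{eq:pert}.

\begin{lem}\label{lem:matrix}
Under Assumption \ref{ass:2}, put $N=K^2/(2\kappa)$ and
$\theta=(1-\kappa^2/K^2)^{1/2}<1$. Then the $d\times(1+d+d_1)$ block matrix
\[
B=\big(\,0,\ N^{-1}a-I,\ N^{-1/2}\sigma\,\big)
\]
satisfies $|B|_{\op}\le\theta$.
\end{lem}

\begin{proof}
Since $0\le a\le(K/2)I$, we have
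\[
BB^*=I-\frac{2a-\sigma\sigma^*}{N}+\frac{a^2}{N^2}
\le\Big(1-\frac{\kappa}{N}+\frac{K^2}{4N^2}\Big)I=\theta^2I.\qedhere
\]
\end{proof}

From now on we replace $x$ by $\sqrt N\,x$ in the unknowns, the data and the
coefficients. In both equations this divides $a$ by $N$, and $\sigma$ and
$b$ by $\sqrt N$. It changes Sobolev norms, bounds on derivatives and the
modulus $\gamma$ only in a way determined by $K$ and $\kappa$. Put
$h=(-c,N^{-1/2}b,\nu)$, so that $|h|\le2K$. Then both equations take the
form \eqref{eq:pert}, with
\begin{align}
\cR U&=\dv(BU)+h\cdot U&&\text{for \eqref{eq:div}},\label{eq:Rdiv}\\
\cR U&=B^{im}D_iU^m+h\cdot U&&\text{for \eqref{eq:nondiv}}.
\label{eq:Rnondiv}
\end{align}
These operators preserve predictability by Assumption \ref{ass:1}. Thus each
theorem reduces to the deterministic inequality \eqref{eq:small} at fixed
$(\omega,t)$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
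By \eqref{eq:norm}, \eqref{eq:dv} and Lemma \ref{lem:matrix}, the operator
\eqref{eq:Rdiv} satisfies
\[
\|\cR U\|_{-1,\lambda}\le\|BU\|_0+\lambda^{-1/2}\|h\cdot U\|_0
\le(\theta+2K\lambda^{-1/2})\|U\|_0 .
\]
Take $\lambda=\lambda(K,\kappa)$ large and apply Proposition
\ref{prop:contr} with $n=-1$.
\end{proof}

\section{Proof of Theorems \ref{thm:strong} and \ref{thm:high}}

The pointwise bound $|B^{im}D_iU^m|\le|B|\,|DU|$ involves the
Hilbert--Schmidt norm of $B$, which may exceed one. The next lemma replaces
it, after integration, by the operator norm. This is the only place where
the continuity of $a$ and $\sigma$ is used.

\begin{lem}\label{lem:key}
Let $B$ be a function on $\bR^d$ whose values are matrices with $d$ rows.
Suppose that $|B|_{\op}\le\theta\le1$ and $|B(x)-B(y)|\le\gamma(|x-y|)$,
with $\gamma$ increasing. Then for all $r>0$ and $U\in H^1$,
\[
\|B^{im}D_iU^m\|_0\le\big(\theta+\gamma(r)\big)\|DU\|_0+Cr^{-1}\|U\|_0,
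\]
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Fix a smooth probability density $\zeta$ supported in the unit ball, and let
$\bar B$ be the convolution of $B$ with $r^{-d}\zeta(\cdot/r)$. Then
\[
|\bar B|_{\op}\le\theta,\qquad |B-\bar B|\le\gamma(r),\qquad
|D_l\bar B|_{\op}\le Cr^{-1}\quad(1\le l\le d).
\]
Write
\[
B^{im}D_iU^m=\dv(\bar BU)+(B-\bar B)^{im}D_iU^m-(D_i\bar B^{im})U^m .
\]
The last two terms are bounded pointwise by $\gamma(r)|DU|$ and
$Cr^{-1}|U|$, respectively. For the first, \eqref{eq:dv} and the identity
$D_l(\bar BU)=\bar BD_lU+(D_l\bar B)U$ give
\[
\|\dv(\bar BU)\|_0\le\|D(\bar BU)\|_0
\le\theta\|DU\|_0+Cr^{-1}\|U\|_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
By Assumption \ref{ass:3}, the matrix $B$ of Lemma \ref{lem:matrix} has,
uniformly in $(\omega,t)$, a modulus of continuity determined by
$K,\kappa,\gamma$. Put $\theta_1=(1+\theta)/2<1$. Lemma \ref{lem:key} with
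$r$ small shows that the operator \eqref{eq:Rnondiv} satisfies
\[
\|\cR U\|_0\le\theta_1\|DU\|_0+C\|U\|_0
\le(\theta_1+C\lambda^{-1/2})\|U\|_{1,\lambda},
\]
where $C=C(K,\kappa,\gamma)$ and the second inequality follows from
\eqref{eq:norm}. Take $\lambda$ so large that
$\theta_1+C\lambda^{-1/2}<1$, and apply Proposition \ref{prop:contr} with
$n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
For almost all $(\omega,t)$, the matrix $B$ has a Lipschitz version in $x$,
with constant depending only on $K$ and $\kappa$. So the preceding proof
applies, and there is exactly one strong solution.

Let $U\in H^{n+1}$ and $|\alpha|\le n$. By Leibniz's rule,
$D^\alpha(\cR U)-B^{im}D_iD^\alpha U^m$ is a sum of products of bounded
derivatives of $B$ and $h$ with derivatives of $U$ of order at most
$|\alpha|$. Applying Lemma \ref{lem:key} to $D^\alpha U$, we obtain
\[
\|D^\alpha(\cR U)\|_0\le\theta_1\|D^\alpha DU\|_0+C\|U\|_{|\alpha|}.
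\]
Expanding $(\lambda+|\xi|^2)^n$ by the multinomial theorem gives
\[
\|u\|_{n,\lambda}^2=\sum_{|\alpha|\le n}c_\alpha\lambda^{n-|\alpha|}
\|D^\alpha u\|_0^2,\qquad c_\alpha=\frac{n!}{\alpha!\,(n-|\alpha|)!}.
\]
Also $\lambda^{n-|\alpha|}\|U\|_{|\alpha|}^2\le\|U\|_{n,\lambda}^2$ for
$\lambda\ge1$. Hence Minkowski's inequality and \eqref{eq:norm} yield
\[
\|\cR U\|_{n,\lambda}\le\theta_1\|DU\|_{n,\lambda}+C\|U\|_{n,\lambda}
\le(\theta_1+C\lambda^{-1/2})\|U\|_{n+1,\lambda},
\]
with $C=C(K,\kappa)$ independent of $\lambda$. For large $\lambda$,
Proposition \ref{prop:contr} provides a solution with the stated regularity
and the estimate \eqref{eq:est}. It is a strong solution, and therefore the
only one.
\end{proof}

\end{document}
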